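\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\sprec}{\prec_{\mathrm{s}}}

\begin{document}

\title[A Smooth Schur--Horn Theorem]{A Smooth Schur--Horn Theorem for Groups of Hamiltonian Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a torus act symplectically on a closed connected symplectic manifold, and let $E$ denote averaging over its orbits. We prove a Schur--Horn theorem for $E$ in the smooth category. If the action has finitely many fixed points and $g$ is a Morse function, then every smooth invariant function strictly majorized by $g$ is equal to $E(g\circ\varphi)$ for some Hamiltonian diffeomorphism $\varphi$. For arbitrary smooth $g$, the $C^\infty$-closure of the functions $E(g\circ\varphi)$ is the convex set of all smooth invariant functions majorized by $g$. Earlier convexity theorems for symplectomorphism groups replace the orbit by a measure-theoretic completion. We also show that convexity fails whenever the fixed points are not isolated.
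\end{abstract}

\maketitle

\section{Introduction}

The diagonal of a Hermitian matrix is constrained by its eigenvalues in exactly one way. By the theorems of Schur \cite{S1923} and Horn \cite{H1954}, the diagonals that occur in a unitary orbit are the vectors majorized by the list of eigenvalues, and so they form a convex set. Taking the diagonal is the same as averaging over the group of diagonal unitaries. In this form the result extends to every compact Lie group: Kostant \cite{K1973} proved that averaging an adjoint orbit over a maximal torus produces the convex hull of a Weyl group orbit.

Versions of this theorem are known for several infinite dimensional groups, including loop groups \cite{AP1983} and the unitary group of a Hilbert space \cite{N1999, AK2006}. Another natural candidate is the group of Hamiltonian diffeomorphisms of a symplectic manifold. Its Lie algebra consists of smooth functions, the adjoint action is composition, and the r\^ole of the eigenvalues is played by the distribution of a function with respect to the Liouville measure. When the manifold carries a torus action, the diagonal of a function is its average over the orbits of the torus.

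Bloch, Flaschka, and Ratiu \cite{BFR1993} established a convexity theorem in this setting for the annulus with its circle action. Toric manifolds were subsequently studied in \cite{BEFR1997, M2012}. These theorems concern completions: smooth functions are replaced by square integrable ones, and diffeomorphisms by measure preserving transformations. They leave open which functions are the diagonals of the actual smooth orbit. To our knowledge this has not been resolved even for the two-sphere.

There are two reasons why the smooth problem does not follow from the measurable one. First, each orbit of the torus is a null set, so approximation in measure says nothing about any particular orbit. Symplectic topology does impose constraints on null sets, and we will see that these can destroy convexity. Second, a solution must satisfy a nonlinear equation exactly, and the errors left by a measure-theoretic construction have very large derivatives.

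In this paper we solve the smooth problem up to the boundary of the set of majorized functions. Suppose the action has finitely many fixed points, as is the case for toric manifolds and flag manifolds. We show that every smooth invariant function that is strictly majorized by a Morse function $g$ is exactly the diagonal of a function in the Hamiltonian orbit of $g$. For general $g$ the same holds under a mild condition at the fixed points, and the $C^\infty$-closure of the set of diagonals is always described by majorization. We do not determine which boundary points are attained, and we treat only closed manifolds. The remaining five sections are organized as follows.

Section \ref{sec:prelim} collects what is needed about majorization, together with two elementary constructions of Hamiltonian diffeomorphisms. It also recalls the measure-theoretic result on which we build, which is due to Ryff \cite{R1965}, Brown \cite{B1966}, and Katok \cite{Ka1973}.

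Section \ref{sec:approx} improves weak approximation to approximation on every orbit simultaneously (Theorem \ref{thm:approx}). This is done by permuting small cubes whose faces are transverse to the action. Such permutations go back to \cite{Ka1973}, and related constructions were used to equidistribute orbits by Polterovich \cite{P1999} and by Le Roux and Seyfaddini \cite{LS2022}.

Section \ref{sec:exact} shows that if a function is affine on a suitable finite family of balls, then every smooth error that is small in the \emph{uniform} norm can be removed exactly (Theorem \ref{thm:correct}). The correction is given by explicit generating functions. To control it by the uniform norm we expand in Fourier series at a small scale, an idea we take from Buhovsky and Ostrover \cite{BO2011}. The closest exact result we know is that of Buhovsky and Stoki\'c \cite{BS2023}, who write any function of mean zero as a finite sum of Hamiltonian pullbacks of a given non-zero one. Here only one pullback is available.

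Section \ref{sec:main} combines these tools to prove the smooth Schur--Horn theorem (Theorem \ref{thm:main}) and to describe the closure of the set of diagonals (Corollary \ref{cor:closure}).

Section \ref{sec:fixed} shows that the hypotheses are needed. In particular, the closure of the set of diagonals is convex for every $g$ if and only if the fixed points are isolated (Theorem \ref{thm:iff}).

\section{Preliminaries}
\label{sec:prelim}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n\geq 2$, $m$ is its Liouville measure normalized to have total mass one, and $\bT$ is a torus acting smoothly on $M$ by symplectomorphisms. Functions are real-valued and $\|\cdot\|$ is the supremum norm. For an open set $W$, we write $\Ham(W)$ for the group of time-one maps of time-dependent Hamiltonians with compact support in $W$. Standard facts from symplectic geometry may be found in \cite{MS2017}.

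\begin{defn}
The \emph{Hamiltonian orbit} of $g\in C^\infty(M)$ is
\[
\cO(g)=\{g\circ\varphi \mid \varphi\in\Ham(M)\}.
\]
The \emph{diagonal} of a bounded Borel function $h$ is the invariant function
\[
Eh(x)=\int_{\bT}h(tx)\,dt .
\]
\end{defn}

\begin{defn}
Let $f,g\in C(M)$. We say $f$ is \emph{majorized} by $g$, and write $f\prec g$, if $\int f\,dm=\int g\,dm$ and
\begin{equation}\label{eq:maj}
\int (f-c)_+\,dm\leq\int (g-c)_+\,dm\qquad\text{for all } c\in\bR .
\end{equation}
We say $f$ is \emph{strictly majorized} by $g$, and write $f\sprec g$, if in addition $f$ takes its values in $(\min g,\max g)$ and \eqref{eq:maj} is strict for all $c\in(\min g,\max g)$. Majorization \emph{on an open set $W$} is defined by integrating over $W$.
\end{defn}

\begin{lem}\label{lem:maj}
Let $f,g\in C(M)$.
\begin{enumerate}
\item $E(g\circ\varphi)\prec g$ for all $\varphi\in\Ham(M)$.
\item If $f\prec g$, $g$ is not constant, and $0<t\leq1$, then $(1-t)f+t\int g\,dm\sprec g$.
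\item If $f\sprec g$ and $[a,b]\subseteq(\min g,\max g)$, there is a $\delta>0$ such that $u\sprec g$ for every continuous $u:M\to[a,b]$ with $\int u\,dm=\int g\,dm$ and $\int|u-f|\,dm<\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim is Jensen's inequality. The second follows from convexity, since $(\int g\,dm-c)_+<\int(g-c)_+\,dm$ whenever $g-c$ takes both signs. For the third, the gap in \eqref{eq:maj} has a positive minimum $\delta$ over $c\in[a,b]$. If $b<c<\max g$ then $\int(u-c)_+\,dm=0$, and if $\min g<c<a$ then $\int(u-c)_+\,dm=\int(g-c)\,dm$. In both cases the required strict inequality holds.
\end{proof}

Fix a dense one-parameter subgroup $(\gamma_s)_{s\in\bR}$ of $\bT$ and let $X$ be the vector field generating its action. The zeros of $X$ are the fixed points of $\bT$. Since $X$ is locally Hamiltonian, every other point has Darboux coordinates in which $X$ is constant. By the invariance of Haar measure, $E(h\circ t)=Eh$ for $t\in\bT$. Hence $E(Xk)=0$ for smooth $k$, and
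\begin{equation}\label{eq:flow}
\|Eh\|\leq\sup_{x\in M}\left|\frac1{s_0}\int_0^{s_0}h(\gamma_sx)\,ds\right|
\end{equation}
for every bounded Borel function $h$ and every $s_0>0$.

The next two results are known. We include the short arguments.

\begin{lem}[see \cite{Ka1973}]\label{lem:cubes}
Let a closed coordinate cube $C\subseteq\bR^{2n}$ be divided by a grid into congruent cubes, and let $0<\kappa<1$. For every permutation of the grid cubes there is a $\psi\in\Ham(\operatorname{int}C)$ that acts by the corresponding translation on each grid cube shrunk by the factor $1-\kappa$.
\end{lem}

\begin{proof}
It suffices to exchange two cubes with a common face. Their union is the product of a rectangle in a symplectic coordinate plane with a cube $Z$ in the remaining variables. By Moser's argument, some Hamiltonian with compact support in the open rectangle exchanges the two shrunken squares by translations. Multiply it by a cutoff function on $Z$ that equals one near the shrunken copy of $Z$.
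\end{proof}

\begin{thm}[\cite{R1965, B1966, Ka1973}]\label{thm:weak}
Let $W\subseteq M$ be connected and open, and let $u,G\in C(M)$ satisfy $u\prec G$ on $W$. Then $u|_W$ lies in the weak closure of $\{(G\circ\psi)|_W\mid\psi\in\Ham(W)\}$ in $L^2(W)$.
\end{thm}

\begin{proof}
By \cite{R1965}, $u|_W$ is the image of $G|_W$ under a doubly stochastic operator. By \cite{B1966}, such an operator is a weak limit of operators induced by invertible measure preserving transformations of $W$. It remains to see that $\Ham(W)$ is dense in the group of these transformations for convergence in measure. Its closure is a subgroup, and by Lemma \ref{lem:cubes} this subgroup contains every transformation supported in a Darboux cube. Any two such cubes are joined by a chain of overlapping ones, so the closure contains every involution that exchanges two sufficiently small subsets of them. These involutions generate a dense subgroup.
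\end{proof}

We will also need a version of the flow box theorem whose hypotheses involve only first derivatives. In the following lemma $D_r$ is the open ball of radius $r$ about $0$ in $\bR^{2n}$.

\begin{lem}\label{lem:flowbox}
There is an $\eta\in(0,1)$, depending only on $n$, with the following property. Let $G_0,G_1\in C^\infty(D_{4r})$ satisfy $G_0(0)=G_1(0)$. Suppose $\ell_0$ and $\ell_1$ are covectors of the same length $\lambda>0$ such that $|dG_j-\ell_j|\leq\eta\lambda$ on $D_{4r}$ for $j=0,1$. Then $G_0\circ\psi=G_1$ on $\overline{D_r}$ for some $\psi\in\Ham(D_{4r})$.
\end{lem}

\begin{proof}
We may take $\lambda=1$ and $G_j(0)=0$. The unitary group is transitive on unit covectors, and each unitary agrees on $\overline{D_r}$ with an element of $\Ham(D_{4r})$. So we may assume that $\ell_0=\ell_1=dp$ in linear Darboux coordinates $(p,q,z)\in\bR\times\bR\times\bR^{2n-2}$, where the Hamiltonian vector field of $p$ is $\partial_q$.

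Let $G_t=(1-t)G_0+tG_1$. Its Hamiltonian vector field is within $\eta$ of $\partial_q$. For $(P,Q,z)\in D_{3r}$, let $\Psi_t(P,Q,z)$ be the point reached by following this vector field for time $Q$, starting from the unique point $(p,0,z)$ at which $G_t=P$. If $\eta$ is small, then $\Psi_t$ is well defined, injective, and moves points by $O(\eta r)$. In particular its image contains $D_{2r}$. Also $G_t\circ\Psi_t=P$.

The form $\Psi_t^*\omega$ is invariant under $\partial_Q$, has the same contraction with $\partial_Q$ as $\omega$, and has the same pullback to $\{Q=0\}$ as $\omega$. So $\Psi_t$ is symplectic. Thus $\Psi_0\circ\Psi_t^{-1}$ is a smooth path of symplectic embeddings of $D_{2r}$ into $D_{4r}$ that starts at the inclusion. Its restriction to $\overline{D_r}$ extends to a Hamiltonian isotopy with compact support in $D_{4r}$, and the time-one map is the required $\psi$.
\end{proof}

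\section{Uniform Approximation of Diagonals}
\label{sec:approx}

This section shows that the approximation in Theorem \ref{thm:weak} can be arranged along every orbit of $\bT$ at once. We use cubes in which no face is tangent to the flow.

\begin{defn}
A Darboux chart is \emph{oblique} if $X$ is a constant vector in it and all coordinates of this vector are non-zero. An \emph{oblique cube} is an open coordinate cube whose closure lies in an oblique chart.
\end{defn}

A linear symplectic change of coordinates shows that every point that is not fixed lies in arbitrarily small oblique cubes.

\begin{thm}\label{thm:approx}
Let $W$ be a connected finite union of oblique cubes, and let $u,G\in C(M)$ satisfy $u\prec G$ on $W$. For every $\epsilon>0$ there is a $\psi\in\Ham(W)$ such that
\[
\|E(1_W(G\circ\psi-u))\|<\epsilon .
\]
\end{thm}

The plan is to use Theorem \ref{thm:weak} to obtain the correct mean value on each of many small cubes, and then to stir each cube so that every flow line sees that mean value. We begin with the stirring.

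\begin{lem}\label{lem:stir}
Let $C$ be an oblique cube, let $H\in C(M)$, and let $\overline H$ be the mean value of $H$ on $C$. For every $\epsilon>0$ there is a $\psi\in\Ham(C)$ with $\|E(1_C(H\circ\psi-\overline H))\|<\epsilon$.
\end{lem}

\begin{proof}
Choose $s_0>0$ so that every flow segment of duration $s_0$ meets $C$ in a single segment, possibly empty. Let $0<\kappa<1$. Divide $C$ into congruent cubes $C_1,\dots,C_N$ on each of which $H$ oscillates by less than $\kappa$, and let $H_j$ be the mean of $H$ on $C_j$. Refine this division to a grid of mesh $\delta$ in which the number of cubes along an edge of $C$ is divisible by $N$.

Let $S_j$ be the union of the grid cubes whose first index is congruent to $j$ modulo $N$. Then $S_j$ and $C_j$ contain the same number of grid cubes. By Lemma \ref{lem:cubes}, some $\psi\in\Ham(C)$ maps each shrunken grid cube of $S_j$ into $C_j$.

Let $h$ be equal to $H_j-\overline H$ on $S_j$. This function depends only on the first coordinate, has period $N\delta$, and has mean zero. Because the chart is oblique, the integral of $h$ along any flow segment in $C$ is $O(\delta)$. For the same reason, a flow segment in $C$ of duration at most $s_0$ spends time at most $2n\kappa s_0+O(\delta)$ outside the shrunken cubes. On the shrunken cubes, $|H\circ\psi-\overline H-h|\leq\kappa$. Hence \eqref{eq:flow} gives
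\[
\|E(1_C(H\circ\psi-\overline H))\|\leq\kappa+4n\kappa\|H\|+O(\delta).
\]
Choose $\kappa$ and then $\delta$ sufficiently small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $W=V_1\cup\dots\cup V_k$ with each $V_j$ an oblique cube, and let $\Sigma=\bigcup_j\partial V_j$. A flow line meets the boundary of an oblique cube at only countably many times, so $E1_\Sigma=0$ by \eqref{eq:flow}. Take continuous functions that equal one near $\Sigma$ and decrease to $1_\Sigma$. Dini's theorem, applied to their diagonals, gives an open set $N\supseteq\Sigma$ with $E1_N<\epsilon$.

The compact set $\overline{V_j}\setminus(N\cup\bigcup_{i<j}V_i)$ lies in the open set $V_j\setminus\bigcup_{i<j}\overline{V_i}$. Cover the former by closed cubes from a fine grid in the chart of $V_j$, all contained in the latter. Doing this for each $j$, we obtain disjoint oblique cubes $C_1,\dots,C_l\subseteq W$ such that $u$ oscillates by less than $\epsilon$ on each $C_i$ and $E1_{W\setminus\bigcup_iC_i}<\epsilon$.

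By Theorem \ref{thm:weak}, there is a $\psi_0\in\Ham(W)$ such that the mean $H_i$ of $H=G\circ\psi_0$ on $C_i$ is within $\epsilon$ of the mean of $u$ on $C_i$ for every $i$. By Lemma \ref{lem:stir}, choose $\psi_i\in\Ham(C_i)$ with $\|E(1_{C_i}(H\circ\psi_i-H_i))\|<\epsilon/l$. For $\psi=\psi_0\psi_1\cdots\psi_l$ we obtain
\[
\|E(1_W(G\circ\psi-u))\|\leq(3+\|G\|+\|u\|)\epsilon .
\]
Since $\epsilon$ was arbitrary, this proves the theorem.
\end{proof}

\section{Exact Correction of Diagonals}
\label{sec:exact}

We now show how to remove a uniformly small error exactly. The diffeomorphism that does so will be supported in a family of balls fixed in advance.

\begin{defn}
A \emph{flow chart} is a Darboux chart $V$ onto a Euclidean ball, in which $X$ is a non-zero constant vector, and which extends to such a chart on a neighbourhood of $\overline V$. A \emph{clock} on $V$ is a linear function $Q$ with $XQ=1$.

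A \emph{row} of radius $r$ in $V$ is a finite list of at least $2n$ disjoint closed balls of radius $4r$ in $V$ that are translates of one another in the direction of $X$. The first $2n$ balls are \emph{active} and the others are \emph{spare}. The \emph{core} of a ball is the concentric open ball of radius $r$.

A function $G$ is \emph{prepared} on the row if there are linearly independent clocks $Q_1,\dots,Q_{2n}$ and non-zero numbers $\lambda_1,\dots,\lambda_{2n}$ such that $dG=\lambda_l\,dQ_l$ on the $l$-th active core for each $l$.
\end{defn}

The clocks form an affine hyperplane that does not contain the origin. So every non-empty relatively open set of clocks contains $2n$ linearly independent ones. Note also that the balls of a row are translates of one another under $\bT$.

\begin{thm}\label{thm:correct}
Let $K\subseteq M$ be compact, connected, and invariant. Consider finitely many rows whose balls are pairwise disjoint and such that every orbit in $K$ meets a core. Let $G\in C^\infty(M)$ be prepared on each row. Then there is an $\epsilon>0$ with the following property. If $G'\in C^\infty(M)$ agrees with $G$ on the active cores, and $e$ is a smooth invariant function supported in $K$ with $\int e\,dm=0$ and $\|e\|\leq\epsilon$, then
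\[
E(G'\circ\psi)=EG'+e
\]
for some $\psi\in\Ham(M)$.
\end{thm}

We first solve a model problem in a box, where a clock is one of the coordinates. We then transfer the solution to a core. Finally we write $e$ as a sum of terms, each of which can be produced in one core.

\begin{lem}\label{lem:model}
Let $\Pi=J\times I\times Z\subseteq\bR\times\bR\times\bR^{d}$ be a bounded open box with Darboux coordinates $(p,q,z)$, where $d=2n-2$. There is an $\epsilon>0$ such that for every $k\in C_c^\infty(J\times Z)$ with $\|\partial_pk\|\leq\epsilon$, some $\psi\in\Ham(\Pi)$ satisfies
\begin{equation}\label{eq:model}
\int_I(q\circ\psi-q)\,dq=\partial_pk(p,z)\qquad\text{for all }(p,z)\in J\times Z .
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $k(p,z)=\beta(p)F(z)$, with $\beta$ and $F$ smooth and compactly supported. Let $\sigma\in C_c^\infty(I)$ satisfy $\int\sigma=-1$, and assume that
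\begin{equation}\label{eq:small}
\|F\|\,\|\beta'\|\,\|\sigma'\|\leq\tfrac12 .
\end{equation}
For $|s|\leq\|F\|$, the generating function $pQ+s\beta(p)\sigma(Q)$ defines a map $\psi_s(p,q)=(P,Q)$ through
\[
P=p+s\beta(p)\sigma'(Q),\qquad q=Q+s\beta'(p)\sigma(Q).
\]
By \eqref{eq:small}, the first equation can be solved smoothly for $p$ and the second for $Q$. So $\psi_s$ is a compactly supported Hamiltonian isotopy of $J\times I$. Up to a sign fixed by convention, its Hamiltonian is $H_s(P,Q)=\beta(p)\sigma(Q)$, with $p$ determined by the first equation. Since $\int\sigma\sigma'=0$, for fixed $p$ we have
\[
\int_I(Q-q)\,dq=-\int_Is\beta'(p)\sigma(Q)\bigl(1+s\beta'(p)\sigma'(Q)\bigr)\,dQ=s\beta'(p).
\]
Now consider the Hamiltonian
\begin{equation}\label{eq:ham}
F(z)\,H_{tF(z)}(p,q),\qquad 0\leq t\leq1,
\end{equation}
on $\Pi$. It depends on $z$ only through $F$, so $F$ is conserved by its flow, and the coordinates $(p,q)$ evolve by $\psi_{tF(z)}$. Its time-one map therefore satisfies \eqref{eq:model}. If $d=0$ this completes the proof.

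In general, we expand $k$ as a series of products and treat them in disjoint parts of $\Pi$. Fix $\theta\in C_c^\infty((-1,1)^d)$ with $\sum_{a\in\bZ^d}\theta(y-a)=1$. Fix $\tilde\theta\in C_c^\infty((-2,2)^d)$ with $0\leq\tilde\theta\leq1$ and $\tilde\theta=1$ on the support of $\theta$. Let $(e_\nu)_{\nu\in\bZ^d}$ be the real trigonometric basis of period $4$, consisting of products of sines and cosines. For $\delta>0$ and $a\in\bZ^d$, write
\[
\theta(y)\,k(p,\delta(a+y))=\sum_\nu\beta_{a,\nu}(p)e_\nu(y)\qquad\text{for }y\in(-2,2)^d,
\]
and set $F_{a,\nu}(z)=(\tilde\theta e_\nu)(z/\delta-a)$. Then
\[
k(p,z)=\sum_{a,\nu}\beta_{a,\nu}(p)F_{a,\nu}(z).
\]
Only finitely many $a$ contribute. If $\delta$ is small, the cube $\delta(a+[-2,2]^d)$ lies in $Z$ for each of them. Integration by parts gives
\[
\|\beta_{a,\nu}'\|\leq C(1+|\nu|)^{-2d-2}\max_{|\alpha|\leq2d+2}\delta^{|\alpha|}\|\partial_z^\alpha\partial_pk\| ,
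\]
where $C$ does not depend on $k$ or $\delta$. Fix $\delta$, depending on $k$, so small that the maximum is at most $\epsilon$.

For $b\in(\bZ/4\bZ)^d$ and $\nu\in\bZ^d$, choose pairwise disjoint open intervals $I_{b,\nu}$ of length $c(1+|\nu|)^{-d-1}$ inside a compact subinterval of $I$. This is possible for some $c>0$ depending only on $I$ and $d$. By rescaling a fixed bump function, choose $\sigma_{b,\nu}\in C_c^\infty(I_{b,\nu})$ of integral $-1$. Then $\|\sigma_{b,\nu}'\|\leq C'(1+|\nu|)^{2d+2}$, and each higher derivative grows at most polynomially in $|\nu|$.

Take $\epsilon=(2CC')^{-1}$. Then \eqref{eq:small} holds for $F_{a,\nu}$, $\beta_{a,\nu}$, and $\sigma_{b,\nu}$, where $b$ is the class of $a$. The corresponding Hamiltonian \eqref{eq:ham} is supported in the box $J\times I_{b,\nu}\times\delta(a+(-2,2)^d)$, and these boxes are pairwise disjoint.

For our fixed $\delta$, every $C^j$-norm of $\beta_{a,\nu}$ decays faster than any power of $|\nu|$. Hence the products $F_{a,\nu}\beta_{a,\nu}\sigma_{b,\nu}$ tend to zero in $C^\infty$ as $|\nu|\to\infty$. By implicit differentiation, so do the Hamiltonians \eqref{eq:ham}. Since their supports are disjoint, their sum is smooth, and it has compact support in $\Pi$. The flow of the sum acts separately on each box, so its time-one map satisfies \eqref{eq:model}.
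\end{proof}

For a clock $Q$, let $Y_Q$ denote its Hamiltonian vector field. It is constant in the chart.

\begin{lem}\label{lem:core}
Let $D$ be an open subset of a flow chart, let $D'\subseteq D$ be compact, let $Q$ be a clock, and let $\lambda\neq0$. There is an $\epsilon>0$ such that for every smooth $k$ supported in $D'$ with $\|k\|+\|Y_Qk\|\leq\epsilon$, some $\psi\in\Ham(D)$ satisfies
\[
E\bigl(\lambda(Q\circ\psi-Q)\bigr)=E(Y_Qk).
\]
Here $Q\circ\psi-Q$ is extended by zero outside $D$.
\end{lem}

\begin{proof}
Since $XQ=1$, there are linear Darboux coordinates $(p,q,z)$ with $q=Q$ and $X=\partial_q$. Then $Y_Q=\pm\partial_p$, and replacing $k$ by $-k$ if necessary we may ignore the sign. Cover $D'$ by finitely many open boxes $J_j\times I_j\times Z_j\subseteq D$. Choose a subordinate partition of unity $(\chi_j)$ and pairwise disjoint open intervals $I_j'\subseteq I_j$.

Set $k_j(p,z)=\lambda^{-1}\int\chi_jk\,dq$. Then $\|\partial_pk_j\|\leq C(\|k\|+\|\partial_pk\|)$, with $C$ independent of $k$. So, for small $\epsilon$, Lemma \ref{lem:model} applies to $k_j$ and gives $\psi_j\in\Ham(J_j\times I_j'\times Z_j)$. The function
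\[
\lambda(q\circ\psi_j-q)-\partial_p(\chi_jk)
\]
has compact support in $J_j\times I_j\times Z_j$ and has integral zero along every $q$-line. It is therefore of the form $Xh$, and its diagonal vanishes. The $\psi_j$ have disjoint supports, so their product is the required $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:correct}]
For each row, the vectors $Y_{Q_1},\dots,Y_{Q_{2n}}$ form a basis. Consider open parallelepipeds that have edges parallel to this basis and closure inside the first core of the row. By compactness, we may choose finitely many such parallelepipeds $\Pi_\alpha$, from the various rows, so that the sets $\bT\Pi_\alpha$ cover $K$ and each of them meets $K$. Choose non-negative $\chi_\alpha\in C_c^\infty(\Pi_\alpha)$ such that $S=\sum_\alpha E\chi_\alpha$ is positive on $K$. Below, $C$ denotes constants that do not depend on $e$ or $G'$.

Let $e_\alpha=\chi_\alpha e/S$, extended by zero outside $K$. Since $e$ and $S$ are invariant,
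\begin{equation}\label{eq:split}
e=\sum_\alpha Ee_\alpha\qquad\text{and}\qquad\|e_\alpha\|\leq C\|e\| .
\end{equation}
Say that $\alpha$ and $\alpha'$ are adjacent if $\bT\Pi_\alpha$ meets $\bT\Pi_{\alpha'}$. The resulting graph is connected because $K$ is. For each adjacent pair, fix $b\in C_c^\infty(\Pi_\alpha)$ of integral one and $t\in\bT$ such that $b\circ t\in C_c^\infty(\Pi_{\alpha'})$. Adding a multiple of $b$ to $e_\alpha$ and subtracting the same multiple of $b\circ t$ from $e_{\alpha'}$ does not change the sum in \eqref{eq:split}. We have $\sum_\alpha\int e_\alpha\,dm=0$. So, by making such changes along a spanning tree, we may assume that \eqref{eq:split} holds and that $\int e_\alpha\,dm=0$ for every $\alpha$.

Let $y_1,\dots,y_{2n}$ be affine coordinates on $\Pi_\alpha$ with $\partial/\partial y_l=Y_{Q_l}$. Fix a bump function $b_l$ of integral one on the $l$-th edge. Put $e_\alpha^{(0)}=e_\alpha$ and
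\[
e_\alpha^{(l)}=b_1(y_1)\cdots b_l(y_l)\int e_\alpha\,dy_1\cdots dy_l .
\]
Then $e_\alpha^{(2n)}=0$, and $e_\alpha^{(l-1)}-e_\alpha^{(l)}$ has integral zero in the variable $y_l$. Its primitive $k_{\alpha,l}$ in that variable is supported in $\Pi_\alpha$, and
\[
e_\alpha=\sum_lY_{Q_l}k_{\alpha,l},\qquad\|k_{\alpha,l}\|+\|Y_{Q_l}k_{\alpha,l}\|\leq C\|e\| .
\]

Translate $k_{\alpha,l}$ along the flow into the $l$-th active core of its row. This does not change $E(Y_{Q_l}k_{\alpha,l})$. Collecting terms, we have written $e$ as a sum of terms $E(Y_{Q_l}k)$, one for each active core. In each term, $k$ is supported in a fixed compact subset of that core and $\|k\|+\|Y_{Q_l}k\|\leq C\|e\|$.

If $\|e\|$ is small, Lemma \ref{lem:core} applies in every active core. On such a core $G'$ differs from $\lambda_lQ_l$ by a constant. The resulting diffeomorphisms have disjoint supports, so their product $\psi$ satisfies $E(G'\circ\psi-G')=e$.
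\end{proof}

\section{Diagonals of Hamiltonian Orbits}
\label{sec:main}

We are now ready for the main result.

\begin{thm}\label{thm:main}
Suppose $\bT$ has finitely many fixed points in $M$. Let $f,g\in C^\infty(M)$ with $f$ invariant and $f\sprec g$. Assume that for each fixed point $x$, the level set $g^{-1}(f(x))$ contains a regular point of $g$. Then there is a $\varphi\in\Ham(M)$ such that
\[
E(g\circ\varphi)=f .
\]
\end{thm}

The proof proceeds as follows. We first make the diagonal exactly equal to $f$ near the fixed points. We then prepare the function on enough rows to meet all the remaining orbits. These rows occupy so little of $M$ that strict majorization survives. Theorem \ref{thm:approx}, applied away from the rows, makes the error uniformly small, and Theorem \ref{thm:correct} removes it. The rows are supplied by the following lemma.

\begin{lem}\label{lem:rows}
Let $K\subseteq M$ be compact and invariant, and let $L\geq2n$ be an integer. Let $V_1,\dots,V_k$ be flow charts such that each orbit in $K$ meets one of the concentric balls $\frac12V_j$. Then, for all sufficiently small $r>0$, there are finitely many rows of radius $r$ in these charts, each with $L$ balls, such that:
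\begin{enumerate}
\item all the balls are pairwise disjoint;
\item every orbit in $K$ meets a core;
\item the union $A$ of the balls satisfies $\|E1_A\|=O(r)$ as $r\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an invariant Riemannian metric on $M$. On each $V_j$ its distance function is bi-Lipschitz equivalent to the Euclidean one. So there is a $c>0$ such that, for small $r$, the Riemannian ball of radius $cr$ about any point of $\frac34V_j$ lies in the Euclidean ball of radius $r$ about that point. Choose a maximal family of orbits in $K$ at mutual distances at least $cr$.

For any constant $C$, the number of chosen orbits within distance $Cr$ of a given orbit is bounded independently of $r$. Indeed, by invariance each of them contains a point within $Cr$ of one given point, and these points are $cr$-separated.

Each chosen orbit contains a flow segment in some $\frac34V_j$ whose length is bounded below independently of $r$. For one chosen orbit after another, we select $L$ centres on this segment, one at a time. Only boundedly many of the balls already placed come within $O(r)$ of the segment, and each of them rules out a part of it of length $O(r)$. So for small $r$ the balls can be chosen pairwise disjoint.

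The second claim follows from the maximality of the family. For the third, each orbit meets boundedly many balls, and by \eqref{eq:flow} the indicator function of each ball has diagonal $O(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta$ be as in Lemma \ref{lem:flowbox}.

\smallskip
\emph{Step 1: the fixed points.} The regular part of a level set is a hypersurface, and $\Ham(M)$ is transitive on tuples of distinct points. So, replacing $g$ by an element of $\cO(g)$, we may assume that $g(x)=f(x)$ and $dg(x)\neq0$ at each fixed point $x$.

Choose equivariant Darboux coordinates $\zeta_1,\dots,\zeta_n\in\mathbb{C}$ about $x$ in which $\gamma_s$ multiplies $\zeta_j$ by $e^{iw_js}$. As $x$ is an isolated fixed point, every $w_j$ is non-zero. Take $m_1=1$ and integers $m_2,\dots,m_n\geq2$ such that the numbers $|m_jw_j|$ are distinct. With $\lambda=|dg(x)|$, define near $x$
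\[
G_0=f+\lambda\sum_{j=1}^n\operatorname{Re}\zeta_j^{m_j} .
\]
Then $EG_0=f$, and $XG_0$ does not vanish identically on any orbit other than $\{x\}$. Since $f$ is invariant, $df(x)=0$. Hence $\ell=dG_0(x)$ has length $\lambda$.

Let $B_t$ denote the union, over all fixed points, of the open balls $\{|\zeta|<t\}$. If there are no fixed points then $B_t$ is empty, and in this step we simply set $g_1=g$ and $u_0=f$. Otherwise, choose $\rho>0$ so small that the balls forming $B_{4\rho}$ are disjoint and that on each of them
\[
|dg-dg(x)|\leq\eta\lambda\qquad\text{and}\qquad|dG_0-\ell|\leq\tfrac12\eta\lambda .
\]
One more smallness condition on $\rho$ appears at the end of this step.

Let $K_1=\overline{B_{\rho/2}}\setminus B_{\rho/4}$. Each orbit in $K_1$ contains a point $y$ with $XG_0(y)\neq0$. Take a flow chart about $y$ inside $B_{3\rho/4}\setminus\overline{B_{\rho/8}}$, and put $\lambda_y=XG_0(y)$. The covector $\lambda_y^{-1}dG_0(y)$ defines a clock. So we may choose independent clocks $Q_1,\dots,Q_{2n}$ and shrink the chart about $y$ so that each $\lambda_y\,dQ_l$ is as close as we wish to $dG_0$ throughout the chart. Finitely many such charts satisfy the hypothesis of Lemma \ref{lem:rows} for $K_1$. Apply that lemma with $L=4n$, and pair each active ball with a spare ball in its row. We call these the \emph{inner} balls. We take their radius $4r$ so small that they have diameter less than $\rho/12$ in the coordinates $\zeta$ and that their union contains no orbit.

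On the $l$-th active ball of a row, let $A$ be the affine function that has differential $\lambda_y\,dQ_l$ and agrees with $G_0$ at the centre. Let $w=\chi\cdot(A-G_0)$, where $\chi$ is supported inside the ball, equals one on the core, and satisfies $|d\chi|=O(1/r)$. Then $|dw|$ is bounded by a multiple of $\sup|dA-dG_0|$, with a constant that depends only on the coordinates of the chart. So we may suppose that the clocks and charts were chosen to give $|dw|\leq\frac12\eta\lambda$ in the coordinates $\zeta$.

Let $w'$ be the translate of $w$ along the flow to the paired spare ball, and set
\[
G_1=G_0+\sum(w-w'),
\]
the sum being over all active inner balls. Then $EG_1=f$, and $G_1$ is prepared on each inner row. The balls are disjoint and $\bT$ acts isometrically in the coordinates $\zeta$, so $|dG_1-\ell|\leq\eta\lambda$. In particular, $G_1$ has no critical points. By Lemma \ref{lem:flowbox}, there is a $g_1\in\cO(g)$ with $g_1=G_1$ on $\overline{B_\rho}$.

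Let $\theta:M\to[0,1]$ be an invariant cutoff function that is supported in $B_\rho$ and equals one on $B_{3\rho/4}$. Put $u_0=f+\theta\cdot(G_1-f)$. Then $Eu_0=f$. The bound on $dG_1$ gives $\|u_0-f\|=O(\rho)$, with a constant that is independent of the choices made after $\rho$. By Lemma \ref{lem:maj}(3), we may suppose that $\rho$ was chosen so that
\begin{equation}\label{eq:u0}
u_0\sprec g .
\end{equation}

\smallskip
\emph{Step 2: a regular point on every orbit.} The set $M\setminus B_\rho$ is compact and connected. Cover it by finitely many oblique cubes that meet it and are disjoint from $\overline{B_{3\rho/4}}$. Their union $W_1$ is connected.

The function $b=|dg_1|^2$, computed in any Riemannian metric, is positive on $\overline{B_\rho}$. Its mean $\overline b$ on $W_1$ is positive, and the constant $\overline b$ is majorized by $b$ on $W_1$. The function equal to $\overline b$ on $W_1$ and to $b$ elsewhere is bounded below by a positive constant. So Theorem \ref{thm:approx} gives a $\psi\in\Ham(W_1)$ with $E(b\circ\psi)>0$ everywhere. Thus $g_2=g_1\circ\psi$ has a regular point on every orbit, and $g_2=G_1$ on $\overline{B_{3\rho/4}}$.

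\smallskip
\emph{Step 3: the remaining rows.} Let $K_2=M\setminus B_{\rho/2}$. Let $U$ be the open set of regular points of $g_2$ that lie neither in $\overline{B_{\rho/3}}$ nor in an inner ball. Every orbit in $K_2$ meets $U$. Indeed, an orbit in $\overline{B_{3\rho/4}}$ consists of regular points and is not covered by the inner balls, while every other orbit misses the inner balls entirely.

For $y\in U$, choose a flow chart about $y$ with closure in $U$, on which $|dg_2-dg_2(y)|\leq\eta|dg_2(y)|$. In it choose independent clocks $Q_l$ and numbers $\lambda_l$ with $|\lambda_l\,dQ_l|=|dg_2(y)|$. Fix finitely many such charts that satisfy the hypothesis of Lemma \ref{lem:rows} for $K_2$.

Let $\Lambda=\max g-\min g$. A regular point is not an extremum, and \eqref{eq:u0} holds. So we can choose $N\in\bN$ and an interval $[a,a']\subseteq(\min g,\max g)$ that contains the values of $g_2$ on these charts and every number within $\Lambda/N$ of a value of $u_0$. Apply Lemma \ref{lem:rows} with $L=2n(N+1)$ and a small radius $r'$. Assign $N$ spare balls of its row to each active ball. We call these the \emph{outer} balls.

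Applying Lemma \ref{lem:flowbox} in each active outer ball, we obtain $G\in\cO(g)$ that is prepared on every outer row and equals $g_2$ outside the active outer balls. In particular, $G$ is also prepared on every inner row, and
\begin{equation}\label{eq:exactnear}
EG=f\qquad\text{on }B_{\rho/3}.
\end{equation}
On the outer balls, $G$ takes its values in $[a,a']$.

For each active outer ball, let $v=\chi\cdot(G-u_0)$, where $0\leq\chi\leq1$ is continuous, is supported inside the ball, and equals one on the concentric ball of radius $2r'$. Let $v_1,\dots,v_N$ be the translates of $v$ to the assigned spare balls. Define
\[
u=u_0+\sum\Bigl(v-\frac1N(v_1+\dots+v_N)\Bigr),
\]
the sum being over all active outer balls. Then $Eu=f$. Since $\|v\|\leq\Lambda$, the function $u$ takes its values in $[a,a']$. It agrees with $u_0$ outside a set of measure $O(r')$. By \eqref{eq:u0} and Lemma \ref{lem:maj}(3), we may fix $r'$ so small that $u\prec g$.

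\smallskip
\emph{Step 4: approximation and correction.} Let $R$ be the union of $\overline{B_{\rho/4}}$ and the closures of all active cores, inner and outer. Let $\Omega$ be the union of $B_{\rho/3}$ and the open balls concentric with the active cores and of twice their radius. Then $R\subseteq\Omega$, and $u=G$ on $\Omega$ by construction.

The set $M\setminus\Omega$ lies in a single component of $M\setminus R$. To see this, join two of its points by a path in $M\setminus B_{\rho/3}$, and reroute the path along the boundary sphere of each doubled core that it meets. These spheres are connected and miss the closed cores. They also miss $\overline{B_{\rho/4}}$, because the inner balls have diameter less than $\rho/12$ and the outer balls are disjoint from $\overline{B_{\rho/3}}$. As $R$ contains all the fixed points, it follows that there is a connected finite union $W$ of oblique cubes with
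\[
M\setminus\Omega\subseteq W\subseteq M\setminus R .
\]
The functions $G$ and $g$ have the same distribution, so $u\prec G$. Since $u=G$ outside $W$, it follows that $u\prec G$ on $W$.

The set $K=K_1\cup K_2=M\setminus B_{\rho/4}$ is compact, connected, and invariant, and every orbit in it meets a core. Let $\epsilon$ be given by Theorem \ref{thm:correct} for $K$, $G$, and the inner and outer rows together. By Theorem \ref{thm:approx}, choose $\psi\in\Ham(W)$ such that $G'=G\circ\psi$ satisfies
\[
\|f-EG'\|=\|E(1_W(u-G'))\|<\epsilon .
\]
The function $e=f-EG'$ is smooth and invariant, and it has mean zero. Since $G'=G$ on $R$, the function $G'$ agrees with $G$ on the active cores, and $e$ vanishes on $B_{\rho/4}$ by \eqref{eq:exactnear}. Theorem \ref{thm:correct} now gives $\psi'\in\Ham(M)$ with $E(G'\circ\psi')=f$. As $G'\circ\psi'\in\cO(g)$, the proof is complete.
\end{proof}

The condition at the fixed points is automatic for Morse functions.

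\begin{cor}\label{cor:morse}
Suppose $\bT$ has finitely many fixed points and $g$ is a Morse function. Then
\[
\{f\in C^\infty(M)^{\bT}\mid f\sprec g\}\subseteq E(\cO(g))\subseteq\{f\in C^\infty(M)^{\bT}\mid f\prec g\}.
\]
In particular, some element of $\cO(g)$ has the same average over every orbit of $\bT$.
\end{cor}

\begin{proof}
If $\min g<c<\max g$, then $g^{-1}(c)$ separates $M$. It is therefore infinite, and so it contains a regular point. The inclusions follow from Theorem \ref{thm:main} and Lemma \ref{lem:maj}(1). For the last claim, note that $\int g\,dm\sprec g$ by Lemma \ref{lem:maj}(2).
\end{proof}

For the closure of the set of diagonals, no condition on $g$ is needed.

\begin{cor}\label{cor:closure}
Suppose $\bT$ has finitely many fixed points. For every $g\in C^\infty(M)$, the closure of $E(\cO(g))$ in $C^\infty(M)$ is
\[
\{f\in C^\infty(M)^{\bT}\mid f\prec g\}.
\]
\end{cor}

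\begin{proof}
The displayed set is closed, and it contains $E(\cO(g))$ by Lemma \ref{lem:maj}(1). For the converse we may assume that $g$ is not constant. By Lemma \ref{lem:maj}(2), every element of the displayed set is a $C^\infty$-limit of smooth invariant functions $f\sprec g$. Adding to such an $f$ a small combination of invariant bump functions of mean zero, we may change its values at the fixed points independently. By Sard's theorem we can make all these values regular values of $g$. They lie in $(\min g,\max g)$, so they are attained by $g$. Strict majorization persists by Lemma \ref{lem:maj}(3), and Theorem \ref{thm:main} applies.
\end{proof}

\section{Necessity of the Hypotheses}
\label{sec:fixed}

We finish by examining the assumptions of Theorem \ref{thm:main}. The assumption on the action is forced by a symplectic obstruction, which has no counterpart for the measure-theoretic completions.

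\begin{thm}\label{thm:iff}
The following are equivalent:
\begin{enumerate}
\item $\bT$ has finitely many fixed points in $M$.
\item For every $g\in C^\infty(M)$, the $C^\infty$-closure of $E(\cO(g))$ is the set of smooth invariant functions majorized by $g$.
\item For every $g\in C^\infty(M)$, the uniform closure of $E(\cO(g))$ is convex.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary \ref{cor:closure} shows that (1) implies (2). The set of functions in (2) is convex, so (2) implies (3).

Suppose (1) fails. The fixed set is a closed symplectic submanifold, so it has a component $F$ of positive dimension. Let $g\geq0$ be a non-zero smooth function supported in a Darboux ball $D$. For $\varphi\in\Ham(M)$, the closed symplectic submanifold $\varphi(F)$ cannot lie in $D$, because $\omega$ is exact on $D$. Since $E(g\circ\varphi)=g\circ\varphi$ on $F$, every function in the uniform closure of $E(\cO(g))$ vanishes somewhere on $F$.

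On the other hand, $\Ham(M)$ is transitive and $F$ is compact. So there are $\varphi_1,\dots,\varphi_k\in\Ham(M)$ such that $\frac1k\sum_jE(g\circ\varphi_j)$ is strictly positive on $F$. Hence (3) fails.
\end{proof}

The two assumptions on $f$ and $g$ cannot simply be dropped either.

\begin{exam}
Let $x$ be an isolated fixed point. Let $g$ be a non-constant function of mean zero all of whose derivatives vanish on $g^{-1}(0)$. Such a function is obtained by composing a non-constant smooth function, shifted by a suitable constant, with $t\mapsto\operatorname{sgn}(t)e^{-1/t^2}$. Every sufficiently small invariant function $f$ of mean zero is strictly majorized by $g$. Choose one with $f(x)=0$ and with non-zero Hessian at $x$. If $f=E(g\circ\varphi)$, then $g(\varphi(x))=0$. So all derivatives of $g\circ\varphi$, and hence of $f$, vanish at $x$, which is a contradiction. Thus some condition on the level sets $g^{-1}(f(x))$ is needed.
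\end{exam}

\begin{exam}
Suppose $f$ is invariant and has the same distribution as $g$, so that $f\prec g$. Since $E$ is an orthogonal projection in $L^2(M)$, the equation $E(g\circ\varphi)=f$ forces $g\circ\varphi=f$. On the round sphere with its circle of rotations, let $f$ be a bump function of the height supported on one band. Let $g$ consist of two copies of the same profile, supported on disjoint bands of half the width. Then $f$ and $g$ have the same distribution, but their supports have different numbers of components. So $f\notin E(\cO(g))$. Thus strict majorization cannot be replaced by majorization in Theorem \ref{thm:main}, even when the values of $f$ at the two poles are ignored, and $E(\cO(g))$ need not be closed.
\end{exam}

\end{document}
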